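\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bm}{\mathbf m}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of Ford's theorems on extremal product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ford's theorem on large sets $A\subset\{1,\ldots,N\}$
with $|AA|\sim|A|^2/2$. The set is explicit, and the only facts about primes
that we use are the estimates of Chebyshev and Mertens. We also reduce the
exponent of $\log\log N$ from $7/2+o(1)$ to $3/2+o(1)$. As a result, Ford's
companion theorem, on thin sets whose products fill almost all of the
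multiplication table, can be proved without knowing the exact order of that table.
\end{abstract}

\maketitle

\section{Introduction}

Write $[N]=\{1,\ldots,N\}$, let $AA=\{aa':a,a'\in A\}$ be the product set of
$A$, and put $M_N=|[N][N]|$. Cilleruelo, Ramana and Ramar\'e
\cite[Problems 1.2 and 1.4]{CRR} asked two questions about sets $A\subset[N]$
whose product set is as large as possible.
\begin{enumerate}
\item Does $|AA|\sim|A|^2/2$ force $|A|=o(N/\sqrt{\log N})$?
\item Does $|AA|\sim M_N$ force $|A|\sim N$?
\end{enumerate}
Ford \cite{F18} showed that neither implication holds. His examples have size
close to $M_N^{1/2}$, where, by his earlier work \cite{F08a},
\begin{equation}\label{table}
M_N\asymp\frac{N^2}{(\log N)^{2\theta}(\log\log N)^{3/2}},
\end{equation}
with
\begin{equation}\label{theta}
\theta=1-\frac{1+\log\log4}{\log4}
=\frac12\Bigl(1-\frac{1+\log\log2}{\log2}\Bigr)=0.043\ldots.
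\end{equation}
We reprove both of his theorems, the first in a stronger form. The estimate
\eqref{table} is not used in either proof.

\begin{thm}\label{T1}
For all large $N$ there is a set $A\subset[N]$ with
\[
|A|\ge\frac{N}{(\log N)^{\theta}(\log\log N)^{3/2}(\log\log\log N)^2}
\]
such that $|AA|\sim|A|^2/2$ as $N\to\infty$.
\end{thm}

Thus $|A|\ge N(\log N)^{-\theta}(\log\log N)^{-D}$ is attainable for every
$D>3/2$. Theorem 1 of \cite{F18} is this assertion for $D>7/2$, and
\eqref{table} rules out $D<3/4$.

\begin{thm}[Ford {\cite[Theorem 2]{F18}}]\label{T2}
For all large $N$ there is a set $A\subset[N]$ with
\[
|A|\le\frac{N}{(\log N)^{\theta}}
\exp\Bigl\{\tfrac23\sqrt{\log\log N\,\log\log\log N}\Bigr\}
\]
such that $|AA|\sim M_N$ as $N\to\infty$.
\end{thm}

Ford's proof of his first theorem starts from the integers with about
$\log\log N/\log4$ prime factors, not too many of them small. He counts these
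by appealing to the proof of a theorem on Smirnov statistics \cite{F07}, bounds
their multiplicative energy by mean values of multiplicative functions, and
then passes to a random subset as in \cite{CRR}. The related constructions of
Xu and Zhou \cite{XZ} and of Soundararajan and Xu \cite{SX} build on this method.

We use integers of the same kind, but sort the primes into blocks and make
membership depend only on how many prime factors lie in each block. A prime
factor can then be moved freely within its block, and this bounds the
\emph{proportion} of pairs $(a,a')$ whose product has a second factorization.
The proportion tends to zero once the smallest primes are left out, so no random
subset is needed. The elements are counted by a rotation argument, which takes a
few lines in Ford's range $D>7/2$.

The closest precedent is Ford's own lower bound for the number of integers with
a divisor in $(y,2y]$. The blocks, the device of varying a prime in the highest
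block, and the use of the cycle lemma all come from \cite[\S2]{F08b}. What is
new here is their direct application to the equation $aa'=bb'$, which replaces
all three steps above, and the averaging argument for Lemma \ref{count}(ii).
Our deduction of Theorem \ref{T2} is that of \cite[\S4]{F18} with different
parameters, the point being that Theorem \ref{T1} is strong enough to take the
place of \eqref{table}.

\section{Preliminaries}

Throughout, $N$ is large, $L=\log\log N$, the letters $p,q$ denote primes, and
implied constants are absolute. For $x\ge2$ we have the estimates of Chebyshev
and Mertens,
\begin{equation}\label{primes}
\pi(x)-\pi(x/2)\asymp\frac{x}{\log x},\qquad
\sum_{p\le x}\frac1p=\log\log x+c_0+O\Bigl(\frac1{\log x}\Bigr).
\end{equation}
For Theorem \ref{T2} only, we also need the standard bound
\begin{equation}\label{mean}
\sum_{n\le x}\lambda^{\Omega(n)}\ll x(\log x)^{\lambda-1}
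\qquad(x\ge2,\ 0<\lambda\le3/2),
\end{equation}
where $\Omega(n)$ counts prime factors with multiplicity; see
\cite[Theorem 01]{HT}.

To a map $f:[k]\to[n]$ we attach the walk
\[
S_f(j)=\#\{i:f(i)\le j\}-j\qquad(0\le j\le n),
\]
extended to all integers $j$ by $S_f(j+n)=S_f(j)+k-n$. The \emph{rotation}
$f_t:[k]\to[n]$ is defined by $f_t(i)\equiv f(i)-t\pmod n$. The $j$-th step of
$S_f$ is $\#\{i:f(i)\equiv j\pmod n\}-1$, and hence
\begin{equation}\label{rotate}
S_{f_t}(j)=S_f(j+t)-S_f(t).
\end{equation}

The following lemma is the easy half of the classical ballot theorem
\cite{DM,Ta}. It is not needed for the range $D>7/2$.

\begin{lem}\label{ballot}
If $n>k$, then at most $(n-k)n^{k-1}$ maps $g:[k]\to[n]$ satisfy $S_g(j)<0$
for all $j\ge1$.
\end{lem}

\begin{proof}
Take any $g$, and suppose that $g_{t_1},\ldots,g_{t_\nu}$ have this property,
where $1\le t_1<\cdots<t_\nu\le n$. By \eqref{rotate},
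\[
S_g(t_1)>\cdots>S_g(t_\nu)>S_g(t_1+n)=S_g(t_1)-(n-k),
\]
so $\nu\le n-k$. Since $g\mapsto g_t$ is a bijection for each $t$, the
proportion of maps with the property is at most $(n-k)/n$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $u$ be an integer with $3\log L\le u\le L^2$, and let $k$ be the largest
integer with $4^{k+1}u^2\le\log N$. Thus $4^k\asymp(\log N)/u^2$ and
$L\ll k\le L$. Our blocks of primes are
\[
\cP_j=\{p:4^{j-1}u<\log p\le4^ju\}\qquad(1\le j\le k).
\]
Let $\cF$ be the set of maps $f:[k]\to[k]$ which take no value more than $u$
times and satisfy
\[
F(f):=\sum_{j=1}^k4^{S_f(j)}\le\frac{u}{\log u}.
\]
Let $B$ be the set of squarefree numbers $p_1\cdots p_k$ such that, for some
$f\in\cF$, we have $p_i\in\cP_{f(i)}$ for all $i$. Define
\[
A=\{mp:\ m\in B,\ N/2<mp\le N\}.
\]
For $m\in B$ we have $\log m\le u\sum_{j\le k}4^ju\le\frac13\log N$. Hence
\begin{equation}\label{split}
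m\le N^{1/3}<p
\end{equation}
in the definition of $A$, and each element of $A$ determines its $m$ and $p$.

Call a pair $(a,a')\in A^2$ \emph{bad} if $aa'=bb'$ for some $b,b'\in A$ with
$\{b,b'\}\ne\{a,a'\}$. We count in turn the maps in $\cF$, the elements of $A$,
and the bad pairs.

\begin{lem}\label{count}
{\rm(i)} If $u\ge2L\log L$, then $|\cF|\ge k^{k-1}$.

{\rm(ii)} For every $u$ in our range, $|\cF|\ge\frac12k^{k-1}$.
\end{lem}

\begin{lem}\label{size}
We have $|A|\asymp X$, where $X=\dfrac{N(\log4)^k|\cF|}{k!\,\log N}$.
\end{lem}

\begin{lem}\label{bad}
There are $O(X^2/\log u)$ bad pairs.
\end{lem}

The theorem follows quickly. By \eqref{theta} we have $e\log4=4^{1-\theta}$, so
Lemmas \ref{count} and \ref{size} and Stirling's formula give
\[
|A|\gg\frac{N}{\log N}\cdot\frac{(e\log4)^k}{k^{3/2}}
\asymp\frac{N}{(\log N)^\theta L^{3/2}u^{2-2\theta}}.
\]
A pair which is not bad shares its product with at most one other ordered pair.
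Therefore, by Lemmas \ref{size} and \ref{bad},
\[
\tfrac12|A|^2\bigl(1-O(1/\log u)\bigr)\le|AA|\le\tfrac12|A|(|A|+1),
\]
and $|AA|\sim|A|^2/2$. The choice $u=\lceil2L\log L\rceil$ uses only part (i)
of Lemma \ref{count}, and already gives every $D>7/2-2\theta$, which includes
Ford's range. The choice $u=\lceil3\log L\rceil$ gives Theorem \ref{T1}.

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{count}]
(i) For $f:[k]\to[k]$ the walk $S_f$ has period $k$. Let $H(f)\ge0$ be its
maximum, attained at $t$, say, and put $f^*=f_t$. By \eqref{rotate},
\begin{equation}\label{star}
F(f^*)=\sum_{j=1}^k4^{S_f(j)-H(f)}\le k.
\end{equation}
If $u\ge2L\log L$, then $k\le u/\log u\le u$, so $f^*\in\cF$ for all $k^k$ maps
$f$. The map $f\mapsto f^*$ is at most $k$-to-one, and (i) follows.

(ii) Choose $f:[k]\to[k]$ uniformly at random. It suffices to show that
$f^*\in\cF$ with probability $1-o(1)$. Let $s\ge0$ be an integer and $n=k+s+1$.
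If $H(f)\le s$, then $g=f+s+1$ maps $[k]$ to $[n]$ and has $S_g(j)<0$ for all
$j\ge1$. So Lemma \ref{ballot} gives
\[
\Prob(H(f)\le s)\le\frac{(s+1)(k+s+1)^{k-1}}{k^k}\le\frac{(s+1)e^{s+1}}{k}.
\]
By \eqref{rotate}, the $j$-th term of the sum in \eqref{star} is $4^{-H(f_j)}$,
and $f_j$ has the same distribution as $f$. Since $e<4$, we obtain
\[
\E F(f^*)=k\,\E\,4^{-H(f)}\le\sum_{s\ge0}\frac{(s+1)e^{s+1}}{4^s}\ll1.
\]
By Markov's inequality, $F(f^*)\le u/\log u$ with probability $1-o(1)$.
Finally, the probability that $f$, or equivalently $f^*$, takes some value more
than $u$ times is at most $k\binom kuk^{-u}\le k/u!\le ke^{-u}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{size}]
By \eqref{primes}, $\sigma_j:=\sum_{p\in\cP_j}1/p=\log4+O(4^{-j}/u)$. A map
$f\in\cF$ takes each value at most $u$ times, so
\[
\prod_{i=1}^k\sigma_{f(i)}=(\log4)^k\exp\Bigl\{O\Bigl(\sum_{j\ge1}4^{-j}\Bigr)\Bigr\}
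\asymp(\log4)^k.
\]
Define a random integer $\bm=p_1\cdots p_k$ as follows. Choose $f\in\cF$
uniformly, and then choose the $p_i\in\cP_{f(i)}$ independently, with $p_i=p$
having probability $1/(p\sigma_{f(i)})$. Permuting the arguments of $f$
preserves $\cF$, so each $m\in B$ arises from all $k!$ orderings of its prime
factors, and
\[
\Prob(\bm=m)\asymp\frac{k!}{|\cF|(\log4)^k\,m}\qquad(m\in B).
\]
By \eqref{primes} and \eqref{split}, the number of primes $p$ with
$N/2<mp\le N$ is
\begin{equation}\label{fibre}
\asymp\frac{N}{m\log N}\asymp X\,\Prob(\bm=m)\qquad(m\in B).
\end{equation}
Hence $|A|\asymp X\,\Prob(\bm\in B)$. Now $\bm\in B$ unless two of the $p_i$
coincide. Every prime in our blocks exceeds $e^u$, so this has probability
$\ll k^2e^{-u}\le1/L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bad}]
Let $(a,a')=(mp,m'p')$ be bad, and write the second factorization as
$(b,b')=(\ell q,\ell'q')$ with $\ell,\ell'\in B$. By \eqref{split} we have
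$pp'=qq'$, so after exchanging $b$ and $b'$ if necessary, $p=q$ and $p'=q'$.
Then $m/\ell=\ell'/m'=a/b$. This ratio lies in $(1/2,2)$ and is not $1$.
Writing it as $d/d'$ in lowest terms, we find that
\begin{equation}\label{close}
d\mid m,\qquad d'\mid m',\qquad dd'>1,\qquad 1/2<d/d'<2.
\end{equation}
Let $\bm=p_1\cdots p_k$ and $\bm'=p_1'\cdots p_k'$ be independent copies of the
random integer above. By \eqref{fibre}, it suffices to show that they have
divisors $d,d'$ as in \eqref{close} with probability $O(1/\log u)$.

Condition on the underlying maps $f,f'\in\cF$, so that the $2k$ primes are
independent. The divisors are $d=\prod_{i\in I}p_i$ and
$d'=\prod_{i\in I'}p_i'$ for some $I,I'\subset[k]$, not both empty. Let $j$ be
the largest element of $f(I)\cup f'(I')$. For a given $j$, the number of
possible $(I,I')$ is at most
\[
2^{\#\{i:f(i)\le j\}+\#\{i:f'(i)\le j\}}=4^j\,2^{S_f(j)+S_{f'}(j)}.
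\]
Given $(I,I')$, single out one factor of $d$ or $d'$ that is drawn from
$\cP_j$, and fix all the other primes. The condition $1/2<d/d'<2$ confines the
remaining prime to an interval $(y,4y]$, and we may assume that
$\log y\ge4^{j-1}u$. By \eqref{primes}, this event has probability
\[
\ll\sum_{y<p\le4y}\frac1p\ll\frac1{\log y}\ll\frac1{4^ju}.
\]
The total probability is therefore
\[
\ll\frac1u\sum_{j=1}^k2^{S_f(j)+S_{f'}(j)}
\le\frac{F(f)+F(f')}{2u}\le\frac1{\log u}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T2}}

Put $Z=N/(\log N)^\theta$. Theorem \ref{T1} shows that
\begin{equation}\label{lower}
M_N\gg Z^2L^{-3}(\log L)^{-4}.
\end{equation}
Let
\[
\kappa=\frac{L}{\log4},\qquad r=2.04\sqrt{L\log L},\qquad h=8.3\log L,
\]
and now take $A=\{a\le N:\Omega(a)\le\kappa+r\}$. We shall use the values
$\log\log4=0.32663\ldots$ and $\log\log2=-0.36651\ldots$. By \eqref{mean} and
\eqref{theta},
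\[
|A|\le\sum_{a\le N}(\log4)^{\kappa+r-\Omega(a)}\ll Z(\log4)^r.
\]
This gives the required bound on $|A|$, because $2.04\log\log4<0.6664<2/3$.

An element of $[N][N]$ outside $AA$ has the form $c=ab$ with $a,b\le N$ and
$\Omega(b)>\kappa+r$. Again by \eqref{mean} and \eqref{theta}, the number of
such $c$ with $\Omega(c)>2\kappa+h$ is at most
\[
\sum_{c\le N^2}(\log2)^{2\kappa+h-\Omega(c)}\ll Z^2(\log2)^h\le Z^2L^{-3.04}.
\]
For the others we have
\[
\Omega(a)+\Omega(b)\le2\kappa+h,\qquad\Omega(b)-\Omega(a)>2r-h.
\]
Put $\delta=r/\kappa=o(1)$, and apply \eqref{mean} with
$\lambda=e^{\pm\delta}/\log4$. The number of such pairs $(a,b)$ is at most
\begin{multline*}
\sum_{a,b\le N}(\log4)^{2\kappa+h-\Omega(a)-\Omega(b)}\,
e^{\delta(\Omega(b)-\Omega(a)-2r+h)}\\
\ll Z^2(\log4)^h\exp\bigl\{\kappa(e^\delta+e^{-\delta}-2)-\delta(2r-h)\bigr\}.
\end{multline*}
Since $\kappa\delta^4$ and $\delta h$ tend to $0$, the expression in braces is
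$-r^2/\kappa+o(1)$. Also $r^2/\kappa>5.76\log L$ and $(\log4)^h<L^{2.72}$, so
this count too is $O(Z^2L^{-3.04})$. In view of \eqref{lower},
\[
M_N-|AA|\ll Z^2L^{-3.04}=o(M_N),
\]
which proves Theorem \ref{T2}.

\begin{thebibliography}{CRR17}

\bibitem[CRR17]{CRR}
J. Cilleruelo, D. S. Ramana and O. Ramar\'e,
\emph{Quotient and product sets of thin subsets of the positive integers},
Proc. Steklov Inst. Math. \textbf{296} (2017), 52--64.

\bibitem[DM47]{DM}
A. Dvoretzky and Th. Motzkin, \emph{A problem of arrangements},
Duke Math. J. \textbf{14} (1947), 305--313.

\bibitem[For07]{F07}
K. Ford, \emph{Generalized Smirnov statistics and the distribution of prime
factors}, Funct. Approx. Comment. Math. \textbf{37} (2007), 119--129.

\bibitem[For08a]{F08a}
K. Ford, \emph{The distribution of integers with a divisor in a given interval},
Ann. of Math. (2) \textbf{168} (2008), 367--433.

\bibitem[For08b]{F08b}
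K. Ford, \emph{Integers with a divisor in $(y,2y]$}, Anatomy of integers,
CRM Proc. Lecture Notes 46, Amer. Math. Soc., 2008; arXiv:math/0607473.

\bibitem[For18]{F18}
K. Ford, \emph{Extremal properties of product sets},
Proc. Steklov Inst. Math. \textbf{303} (2018), 220--226; arXiv:1803.10307.

\bibitem[HT88]{HT}
R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics
90, Cambridge University Press, 1988.

\bibitem[SX22]{SX}
K. Soundararajan and M. W. Xu, \emph{Central limit theorems for random
multiplicative functions}, arXiv:2212.06098.

\bibitem[Tak67]{Ta}
L. Tak\'acs, \emph{Combinatorial methods in the theory of stochastic
processes}, Wiley, New York, 1967.

\bibitem[XZ23]{XZ}
M. W. Xu and Y. Zhou, \emph{On product sets of arithmetic progressions},
Discrete Analysis 2023:10, 31 pp.

\end{thebibliography}

\end{document}
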